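\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}[theo]{Remark}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{Convergence and failure of the Adaptive Biasing Force method for kinetic Langevin dynamics}
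\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean-field Adaptive Biasing Force method is known to converge exponentially fast for the overdamped Langevin dynamics. Whether the same holds for the kinetic Langevin dynamics, which is the one used in molecular simulation, has remained open. We show that the answer depends on the friction.

Above an explicit threshold, the method converges globally and exponentially fast. The threshold and the rate do not depend on the free energy barriers, and the overdamped rate is recovered at large friction. At small friction the method can fail, already for a cosine potential in dimension two: the equilibrium is unstable, and there are exact solutions in which the bias is a travelling wave. Finally, conditioning the force on the velocity of the reaction coordinate, in addition to its position, restores global exponential convergence for every potential and every friction.

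The convergence proof is based on a hypocoercive estimate which never differentiates the bias. The counterexample is based on a dispersion relation and an equivariant degree argument.
\end{abstract}

\section{Introduction}

Let $\T=\R/2\pi\Z$, let $V:\T^d\to\R$ be a smooth potential, and consider the Gibbs distribution $d\mu_\star(x)\propto e^{-V(x)}dx$. The temperature is set to $1$, and Lebesgue measures on tori are normalized. Write $x=(y,z)\in\T^{d-m}\times\T^m$, where $z$ is the reaction coordinate, a variable of small dimension which is meant to describe the slow transitions of the system. A central task in molecular dynamics is to compute the free energy
\[
A_\star(z)=-\log\int_{\T^{d-m}}e^{-V(y,z)}dy,\qquad\text{whose gradient is}\quad \nabla A_\star(z)=\E_{\mu_\star}\bigl[\nabla_zV(X)\,\big|\,Z=z\bigr].
\]

A Langevin dynamics with potential $V$ crosses the barriers of $A_\star$ very rarely. These barriers disappear if the force $\nabla A_\star(z)$ is added to the dynamics. The Adaptive Biasing Force (ABF) method~\cite{DP01,HC04,ABF15} adds instead the current estimate of this unknown force. The conditional average of $\nabla_zV$ may be taken over the past of one trajectory, which gives the self-interacting process analysed by Bena\"im, Br\'ehier and Monmarch\'e~\cite{BBM}. It may also be taken over many simultaneous replicas~\cite{LRS07}. With infinitely many replicas one obtains the mean-field bias
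\begin{equation}\label{eq:ABF}
F_t(z)=\E\bigl[\nabla_zV(X_t)\,\big|\,Z_t=z\bigr].
\end{equation}

The basic theorem of the subject is due to Leli\`evre, Rousset and Stoltz~\cite{LRS08}. For the overdamped Langevin dynamics, $F_t$ converges exponentially fast to $\nabla A_\star$, at a rate which involves the conditional distributions $\mu_\star(\cdot|z)$ but not the barriers of $A_\star$. The starting point of the proof is that the law of $Z_t$ solves the heat equation.

Molecular simulations, however, use the kinetic (or underdamped) Langevin dynamics. The law of the reaction coordinate then solves no closed equation, and to our knowledge no convergence result is available for ABF in this setting, see~\cite{LLM}. We prove that the theorem of~\cite{LRS08} remains true above an explicit friction threshold, and that it is false in general. We also give a modification of~\eqref{eq:ABF} for which it holds with no restriction.

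Section~\ref{sec:ABF} defines the dynamics, states the results and compares them with the literature. Well-posedness is proved in Section~\ref{sec:wellposed}, and the two convergence theorems in Section~\ref{sec:cv}. Section~\ref{sec:linear} exhibits an unstable mode of the linearized dynamics, from which Section~\ref{sec:failure} deduces nonlinear instability and travelling waves. Section~\ref{sec:memory} treats the self-interacting algorithm, for comparison.

\section{The kinetic Adaptive Biasing Force algorithm}\label{sec:ABF}

\subsection{Construction}

Velocities are denoted by $v=(q,p)\in\R^{d-m}\times\R^m$, and $\gamma>0$ is the friction. The position $X_t=(Y_t,Z_t)$ and the velocity $(Q_t,P_t)$ solve
\begin{equation}\label{eq:SDE}
\begin{cases}
dY_t=Q_tdt,\qquad dZ_t=P_tdt,\\
dQ_t=-\nabla_yV(X_t)dt-\gamma Q_tdt+\sqrt{2\gamma}\,dW_t^{(d-m)},\\
dP_t=-\nabla_zV(X_t)dt+F_t(Z_t,P_t)dt-\gamma P_tdt+\sqrt{2\gamma}\,dW_t^{(m)},
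\end{cases}
\end{equation}
where $W$ is a standard Wiener process. The law of the solution at time $t$, and its density, are denoted by $f_t$. In the \emph{kinetic ABF dynamics}, the bias does not depend on $p$ and is given by~\eqref{eq:ABF}. We also introduce the \emph{phase-space ABF dynamics}, in which
\begin{equation}\label{eq:ABFps}
F_t(z,p)=\E\bigl[\nabla_zV(X_t)\,\big|\,Z_t=z,\ P_t=p\bigr].
\end{equation}
The conditional expectations are not regularized. Let $\cN$ denote the standard Gaussian distribution, in any dimension. Both dynamics have the stationary solution
\[
d\pi_\star(x,v)=e^{-V(x)+A_\star(z)}dx\,d\cN(v),\qquad F=\nabla A_\star,
\]
under which the reaction coordinate is uniformly distributed.

\subsection{Well-posedness}

\begin{propo}\label{propo:wellposed}
For any initial law $f_0$, the system~\eqref{eq:SDE}, with either~\eqref{eq:ABF} or~\eqref{eq:ABFps}, has a global weak solution, which is unique in law. If $\int|v|^2df_0<\infty$, then the relative entropy $H(f_t|\pi_\star)=\int\log(df_t/d\pi_\star)df_t$ is finite for all $t>0$.
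\end{propo}

Results of this type go back to Bossy, Jabir and Talay~\cite{BJT}. A short proof is given in Section~\ref{sec:wellposed}, since its estimates are needed later.

\subsection{Main results and discussion}

Let $\rho>0$ be such that every $\mu_\star(\cdot|z)$ satisfies the log-Sobolev inequality
\[
H\bigl(\nu\,|\,\mu_\star(\cdot|z)\bigr)\le\frac1{2\rho}\int\Big|\nabla_y\log\frac{d\nu}{d\mu_\star(\cdot|z)}\Big|^2d\nu .
\]
Such a constant always exists, and it measures the quality of the reaction coordinate. Using operator norms for matrices, set
\[
L=\sup\|\nabla_y\nabla_xV\|,\qquad M=\sup\|\nabla_y\nabla_zV\|,\qquad \sigma=\frac12\sup_{y,y',z}|\nabla_zV(y,z)-\nabla_zV(y',z)|,
\]
and
\[
\Gamma=\gamma+5\sqrt L,\qquad \lambda_0=\frac{\gamma}{2+\Gamma^2/\min(1,\rho)}.
\]
None of these constants changes when a function of $z$ is added to $V$. In this sense they do not depend on the free energy.

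\begin{theo}[Convergence]\label{theo:cv}
Let $\eta\in(0,1)$ and assume that
\begin{equation}\label{eq:threshold}
10\,\sigma\Bigl(\sigma+\frac{M}{\rho}\Gamma\Bigr)\le\eta^3\gamma^2.
\end{equation}
Then every solution of the kinetic ABF dynamics satisfies, for all $t\ge0$,
\begin{equation}\label{eq:cv}
H(f_t|\pi_\star)\le Ce^{-2(1-\eta)\lambda_0t}H(f_0|\pi_\star),\qquad \int|F_t-\nabla A_\star|^2d\pi_\star\le12\sigma^2H(f_t|\pi_\star).
\end{equation}
The constant $C$ is bounded by a universal polynomial in $\gamma,\gamma^{-1},L,\sigma,\rho^{-1},\eta^{-1}$.
\end{theo}

For any $V$ and $\eta$, condition~\eqref{eq:threshold} holds when $\gamma$ is large enough. Moreover $\gamma\lambda_0\to\min(1,\rho)$ as $\gamma\to\infty$. Since the overdamped dynamics is the limit of $(X_{\gamma t})_{t\ge0}$, this is exactly the rate of~\cite{LRS08}. The next result shows that a condition on the friction is necessary.

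\begin{theo}[Failure]\label{theo:failure}
Let $d=2$, $m=1$ and
\begin{equation}\label{eq:example}
V(y,z)=-a\cos(nz-y),\qquad a>0,\quad n\in\{1,2,\ldots\},
\end{equation}
so that $\nabla A_\star=0$. There exist $a_0>0$ and, for every $a\ge a_0$, a constant $\eta_a>0$, such that the kinetic ABF dynamics has the following properties whenever
\[
a\ge a_0,\qquad n\ge1/\eta_a,\qquad 0<\gamma\le\eta_an .
\]
\begin{enumerate}[(i)]
\item The equilibrium is unstable: there exist $r>0$ and initial laws $f_0^j$ such that
\[
\|df_0^j/d\pi_\star-1\|_\infty\underset{j\to\infty}\longrightarrow0,\qquad \sup_{t\ge0}d_{\rm TV}(f_t^j,\pi_\star)\ge r\quad\text{for all }j.
\]
\item Unless $a$ belongs to a countable set which depends only on $\gamma$, there is a time-periodic solution with finite entropy whose bias is a travelling wave,
\[
F_t(z)=B(z-ct),\qquad c\ne0,\quad B\text{ non-constant}.
\]
In particular $\int|F_t-\nabla A_\star|^2dz$ is positive and independent of $t$.
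\end{enumerate}
\end{theo}

Thus, for \emph{every} friction, there is a potential for which the method does not converge from some initial law of finite entropy. Adding a function of $z$ to~\eqref{eq:example} gives examples with any smooth free energy profile. The failure is not caused by a hidden metastability: the distributions $\mu_\star(\cdot|z)$ are unimodal, $\rho$ does not depend on $n$, and the overdamped dynamics converges at a rate independent of $n$.

The mechanism is a resonance. When $n$ is large, $y$ is almost frozen and each replica is a pendulum oscillating in its own well. At a suitable wave number, pendulums of small and large amplitude contribute to~\eqref{eq:ABF} with opposite signs. Their frequencies are slightly different, and the feedback turns this mismatch into a growing oscillation. Conditioning on the velocity removes the instability.

\begin{theo}[Convergence at every friction]\label{theo:ps}
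For every smooth $V$, every $\gamma>0$ and every $\eta\in(0,1)$, all solutions of the phase-space ABF dynamics satisfy~\eqref{eq:cv}, with $C$ as in Theorem~\ref{theo:cv}.
\end{theo}

The price to pay is a conditional average in dimension $2m$ instead of $m$. Both convergence theorems are stable under errors in the estimation of that average, see Proposition~\ref{propo:stability}.

A long memory also removes the instability. To state this, we recall the setting of~\cite{BBM}. Let $K_\epsilon$ be a smooth positive kernel satisfying~\cite[Assumption~2.1]{BBM}. For a probability distribution $\mu$ on $\T^d$, let $A^\epsilon[\mu]$ be the solution with zero mean of
\[
\Delta A^\epsilon[\mu]={\rm div}\Bigl(\frac{\int\nabla_zV(y,z')K_\epsilon(z',\cdot)d\mu(y,z')}{\int K_\epsilon(z',\cdot)d\mu(y,z')}\Bigr),
\]
and let $\Pi^\epsilon[\mu]\propto e^{-V+A^\epsilon[\mu]}dx$. By~\cite[Theorem~2.3]{BBM}, there is $\epsilon_0>0$ such that for $\epsilon\le\epsilon_0$ the map $\Pi^\epsilon$ has a unique fixed point $\mu_\infty^\epsilon$, and $\|\nabla A^\epsilon[\mu_\infty^\epsilon]-\nabla A_\star\|_{L^2}=O(\sqrt\epsilon)$.

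\begin{propo}\label{propo:memory}
Let $\gamma>0$ and $\epsilon\le\epsilon_0$. Consider~\eqref{eq:SDE} with a deterministic initial condition and with $F_t=\nabla A^\epsilon[\mu_t]$, where $\mu_t=\frac1t\int_0^t\delta_{X_s}ds$. Then, almost surely, $\mu_t\to\mu_\infty^\epsilon$ weakly and $F_t\to\nabla A^\epsilon[\mu_\infty^\epsilon]$ uniformly.
\end{propo}

This proposition is a simple adaptation of~\cite{BBM}. Together with Theorem~\ref{theo:failure}, it shows that averaging over replicas and averaging over time are not interchangeable in the presence of inertia. The kernel plays no role in this difference, see Remark~\ref{rem:kernel}.

\begin{rem}
The thresholds in Theorems~\ref{theo:cv} and~\ref{theo:failure} do not match, and we do not determine the behaviour between them. We do not study the stability of the travelling waves, nor systems with finitely many replicas.
\end{rem}

The mean-field analysis of~\cite{LRS08} has been extended to two channels in~\cite{LM11}, to projected biases in~\cite{AL15,LMM}, and to non-conservative forces in~\cite{LMM}. Self-interacting versions are studied in~\cite{BBM,ELM}. All these works concern overdamped dynamics. The closest kinetic result is due to Leli\`evre, Lin and Monmarch\'e~\cite{LLM}. They prove exponential convergence for a different algorithm, a regularized adaptive biasing \emph{potential} scheme designed to minimize a convex functional, and they discuss the difficulties of extending their approach to ABF. Theorem~\ref{theo:failure}(ii) shows that kinetic ABF has no strict Lyapunov functional in general.

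From~\cite{LRS08} we borrow the splitting of the entropy into macroscopic and microscopic parts, and the use of Talagrand's inequality to control the bias. Twisted Fisher informations and time-dependent weights come from Villani~\cite{Villani} and H\'erau~\cite{Herau}. Our point is to differentiate only in $(y,q)$, and to treat the reaction coordinate by a separate argument. The dispersion relation of Section~\ref{sec:linear} resembles those of cyclotron instabilities in plasmas~\cite{DGH}. The topological obstruction of Section~\ref{sec:failure} is the one behind global Hopf bifurcation and equivariant degree theory~\cite{AY,IV}, and we prove the version that we need.

\subsection{Notation}

Set $U=V-A_\star$, $\theta=\nabla_zU$ and $b_t=F_t-\nabla A_\star$. The force acting on $P_t$, apart from friction and noise, is $b_t-\theta$, and $\theta$ has zero mean under each $\mu_\star(\cdot|z)$. The two ABF dynamics are defined by $b_t=\hat b_t$, where
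\[
\hat b_t=\E[\theta(X_t)|Z_t]\quad\text{for~\eqref{eq:ABF}},\qquad \hat b_t=\E[\theta(X_t)|Z_t,P_t]\quad\text{for~\eqref{eq:ABFps}}.
\]
When $b_t(z,p)$ is a prescribed bounded measurable function, we call~\eqref{eq:SDE} the \emph{dynamics driven by $b$}. It has a unique weak solution, by Girsanov's theorem. Let $\cL$ be its generator when $b=0$. Adjoints are taken in $L^2(\pi_\star)$, so that
\[
\cL^*=-v\cdot\nabla_x+\nabla U\cdot\nabla_v+\gamma(\Delta_v-v\cdot\nabla_v),\qquad \nabla_v^*=v-\nabla_v .
\]
The relative density $h_t=df_t/d\pi_\star$ solves
\begin{equation}\label{eq:FP}
\partial_th_t=\cL^*h_t+\nabla_p^*\cdot(b_th_t).
\end{equation}
The symbol $\|\cdot\|$ denotes the $L^2$ norm of a random variable or a function, or the corresponding operator norm.

\section{Proof of the well-posedness result}\label{sec:wellposed}

For $f\in L^1(\T^d\times\R^d)$, let $F[f]$ be the conditional average of $\nabla_zV$ under $|f|$, given $z$ or given $(z,p)$ according to the case. It is set to $0$ where the marginal density vanishes.

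\begin{lemma}\label{lem:Lip}
One has $\int|F[f']-F[f]|\,|f'|\le2\|\nabla_zV\|_\infty\|f'-f\|_{L^1}$. In particular, $f\mapsto F[f]f$ is globally Lipschitz continuous on $L^1$.
\end{lemma}

\begin{proof}
Integrating only over the variables which are not conditioned on, one has
\[
(F[f']-F[f])\int|f'|=\int(\nabla_zV-F[f])(|f'|-|f|).
\]
Take norms and integrate over the remaining variables.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo:wellposed}]
Let $S_t^0$ be the evolution of laws under~\eqref{eq:SDE} with $V=0$ and $F=0$. Its kernel is a periodized Gaussian, with variances of order $t^3$ in $x$ and $t$ in $v$ for small $t$. It is bounded for $t>0$, and $\|S_t^0\,{\rm div}_vG\|_{L^1}\le C_Tt^{-1/2}\|G\|_{L^1}$ for $t\le T$. For any bounded measurable $F$, It\^o's formula gives
\begin{equation}\label{eq:mild}
f_t=S_t^0f_0+\int_0^tS_{t-s}^0\bigl({\rm div}_v(\nabla Vf_s)-{\rm div}_p(F_sf_s)\bigr)ds .
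\end{equation}
This linear equation has a unique solution in $L^\infty((0,T];L^1)$, by the singular Gronwall lemma.

By Lemma~\ref{lem:Lip}, the right-hand side of~\eqref{eq:mild} with $F_s=F[f_s]$ is a contraction for the norm $\sup_{t\le T}e^{-\alpha t}\|f_t\|_{L^1}$, when $\alpha$ is large. By linear uniqueness, its fixed point is the law of~\eqref{eq:SDE} with the bounded force $F[f_s]$. This gives existence and uniqueness.

Girsanov's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:girsanov}
\int|\varphi|\,df_t\le C_t\Bigl(\int\varphi^2\,d(S_t^0f_0)\Bigr)^{1/2}.
\end{equation}
Hence $f_t\in L^2(dxdv)$ for $t>0$. Second moments are propagated because the forces are bounded, and the entropy is therefore finite.
\end{proof}

We say that $(h_0,b)$ is \emph{regular} on $[0,T]$ if $b$ is smooth and compactly supported in $p$, and if $h_0$ is smooth, bounded together with all its derivatives, and bounded away from $0$. In~\eqref{eq:FP}, the zeroth-order coefficient and the derivatives of all coefficients are then bounded. By the Feynman--Kac formula, $h_t$ has the same properties as $h_0$, uniformly on $[0,T]$. This justifies the computations of Section~\ref{sec:cv} for regular data.

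\begin{lemma}\label{lem:approx}
Let $b$ be bounded and measurable, and let $H(f_0|\pi_\star)<\infty$. There are regular data $(h_0^j,b^j)$ such that $h_0^j\to h_0$ in $L^1(\pi_\star)$, $H(f_0^j|\pi_\star)\to H(f_0|\pi_\star)$, and $b^j\to b$ boundedly and almost everywhere. For any such sequence, $f_t^j\to f_t$ in $L^1$ for all $t\le T$, and $\int|b_t^j-\hat b_t^j|^2df_t^j\to\int|b_t-\hat b_t|^2df_t$ for almost every $t\le T$.
\end{lemma}

\begin{proof}
The data are obtained by truncation and mollification. The convergence of $f^j_t$ follows from~\eqref{eq:mild}, dominated convergence and the singular Gronwall lemma. Lemma~\ref{lem:Lip} then gives $\hat b_t^j\to\hat b_t$ in $L^1(f_t)$. All the forces are uniformly bounded, and the last claim follows.
\end{proof}

\section{Proof of Theorems~\ref{theo:cv} and~\ref{theo:ps}}\label{sec:cv}

Both theorems follow from an estimate which holds for an arbitrary bias.

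\begin{propo}\label{propo:stability}
Let $\eta\in(0,1)$ and $\lambda=(1-\eta)\lambda_0$. In the case~\eqref{eq:ABF}, assume~\eqref{eq:threshold}. For any bounded measurable $b$ and any $T\ge0$, the dynamics driven by $b$ satisfies
\[
e^{2\lambda T}H(f_T|\pi_\star)\le CD^2,\qquad D^2=H(f_0|\pi_\star)+\int_0^Te^{2\lambda t}\|b_t(Z_t,P_t)-\hat b_t\|^2dt,
\]
with $C$ as in Theorem~\ref{theo:cv}.
\end{propo}

By Lemma~\ref{lem:approx} and the lower semicontinuity of the entropy, it suffices to prove this for regular data, which we now assume. Let $g_t(z,p)$ be the density of $(Z_t,P_t)$ with respect to $dz\,d\cN(p)$. Omitting the time variable, and evaluating functions along the process, set
\begin{gather*}
H=\E\log h,\qquad I_v=\E|\nabla_v\log h|^2,\qquad I_y=\E|\nabla_y\log h|^2,\\
H_g=\E\log g,\qquad I_g=\E|\nabla_p\log g|^2,\qquad w=b-\E[\theta|Z,P].
\end{gather*}
Let $H_Z$ be the entropy of the law of $Z$ relative to $dz$. The function $w$ is the mean force felt by the pair $(Z,P)$.

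\subsection{Auxiliary estimates}

\begin{lemma}\label{lem:static}
One has
\begin{gather}
H\le H_Z+\frac{I_v}2+\frac{I_y}{2\rho},\qquad H_g\le H_Z+\frac{I_g}2,\label{eq:LSI}\\
\bigl\|\E[\theta|Z,P]\bigr\|\le\min\Bigl(\sigma\sqrt{2H},\ \frac M\rho\sqrt{I_y}\Bigr),\label{eq:bias}\\
\bigl\|\E[\theta|Z,P]-\E[\theta|Z]\bigr\|\le\sigma\sqrt{I_v}.\label{eq:w}
\end{gather}
\end{lemma}

\begin{proof}
The inequalities~\eqref{eq:LSI} follow from the chain rule for the entropy and the log-Sobolev inequalities for $\mu_\star(\cdot|z)\otimes\cN$ and $\cN$, see~\cite{BGL}.

For distributions $\nu,\nu'$ on $\T^{d-m}$, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\Big|\int\theta(\cdot,z)d(\nu-\nu')\Big|\le2\sigma\,d_{\rm TV}(\nu,\nu')\le\sigma\sqrt{2H(\nu|\nu')}.
\end{equation}
Let $\nu$ be the law of $Y$ given $(Z,P)$. Taking $\nu'=\mu_\star(\cdot|Z)$ gives the first bound in~\eqref{eq:bias}. Since $\theta$ is $M$-Lipschitz in $y$, Talagrand's inequality~\cite{OV} also bounds the left-hand side of~\eqref{eq:pinsker} by $M\sqrt{2H(\nu|\nu')/\rho}$. By the log-Sobolev and Jensen inequalities, $\E H(\nu|\nu')\le I_y/(2\rho)$. This gives the second bound.

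Finally, take for $\nu'$ the law of $Y$ given $Z$. Then $\E H(\nu|\nu')$ is the mutual information of $Y$ and $P$ given $Z$. It equals
\[
\E H\bigl({\rm Law}(P|X)\,|\,\cN\bigr)-\E H\bigl({\rm Law}(P|Z)\,|\,\cN\bigr),
\]
which is at most $I_v/2$ by the Gaussian log-Sobolev inequality. This proves~\eqref{eq:w}.
\end{proof}

Integrating~\eqref{eq:FP} in $(y,q)$ gives
\[
\partial_tg=-p\cdot\nabla_zg+\gamma(\Delta_p-p\cdot\nabla_p)g+\nabla_p^*\cdot(wg).
\]
Moreover $\E[\nabla_p\log h|Z,P]=\nabla_p\log g$. Hence $I_g\le I_v$ and, since $b$ depends only on $(z,p)$,
\begin{equation}\label{eq:dH}
H'\le-\gamma I_v+\|b\|\sqrt{I_g},\qquad H_g'\le-\gamma I_g+\|w\|\sqrt{I_g}.
\end{equation}
The quantities $I_y$ and $H_Z$ in~\eqref{eq:LSI} are not dissipated directly. They are controlled in the next two lemmas.

\subsection{Microscopic and macroscopic estimates}

Let $\gamma_1=\gamma+\sqrt L$ and $t_0=\gamma/(\gamma^2+\sigma^2)$. In the rest of this section, $C$ denotes constants of the form stated in Theorem~\ref{theo:cv}.

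\begin{lemma}\label{lem:micro}
For $t\ge t_0$,
\[
\sqrt{I_y(t)}\le\gamma_1\sqrt{I_v(t)}+2\gamma_1\sqrt L\int_{t_0}^te^{-\gamma_1(t-s)}\sqrt{I_v(s)}\,ds+Ce^{-\gamma_1(t-t_0)}\Bigl(\int_0^{t_0}I_v\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write~\eqref{eq:FP} as $\partial_th=\mathcal A_th$. The term containing $b$ commutes with $\nabla_y$ and $\nabla_q$, so
\[
(\partial_t-\mathcal A_t)\nabla_qh=-\nabla_yh-\gamma\nabla_qh,\qquad(\partial_t-\mathcal A_t)\nabla_yh=(\nabla_y\nabla_xV)\nabla_vh.
\]
Let $\alpha(t)=\alpha_0(t/t_0)$, where $\alpha_0$ is a fixed smooth function equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Set $\beta=\alpha'+\gamma_1\alpha$ and $\psi=\alpha\nabla_yh+\beta\nabla_qh$. Then
\[
(\partial_t-\mathcal A_t)\psi=-\gamma_1\psi+\Xi,\qquad\Xi=(\beta'+\sqrt L\beta)\nabla_qh+\alpha(\nabla_y\nabla_xV)\nabla_vh.
\]
One has $|\Xi|\le C|\nabla_vh|$ for $t\le t_0$. For $t\ge t_0$, one has $|\Xi|\le(\gamma_1\sqrt L+L)|\nabla_vh|\le2\gamma_1\sqrt L|\nabla_vh|$.

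The function $(\psi,h)\mapsto|\psi|^2/h$ is homogeneous of degree one. Hence the zeroth-order term of $\mathcal A_t$ causes no error in the chain rule, which reads
\[
(\partial_t-\mathcal A_t)\frac{|\psi|^2}h=\frac{2\psi\cdot(\Xi-\gamma_1\psi)}h-2\gamma h\Big|\nabla_v\frac\psi h\Big|^2.
\]
Since $\int\mathcal A_t\varphi\,d\pi_\star=0$, the quantity $J=\int|\psi|^2h^{-1}d\pi_\star$ satisfies
\[
J'\le-2\gamma_1J+2\sqrt J\Bigl(\int|\Xi|^2h^{-1}d\pi_\star\Bigr)^{1/2},\qquad J(0)=0.
\]
Integrate this inequality for $\sqrt J$, and use $\sqrt{I_y}\le\sqrt J+\gamma_1\sqrt{I_v}$ for $t\ge t_0$.
\end{proof}

\begin{lemma}\label{lem:macro}
For $t\ge t_0$,
\[
H_Z(t)\le5e^{-(2-\eta)\lambda_0(t-t_0)}H(t_0)+\frac5{2\eta\gamma}\int_{t_0}^te^{-(2-\eta)\lambda_0(t-s)}\|w_s\|^2ds.
\]
\end{lemma}

\begin{proof}
Fix $t$. For $s\in[t_0,t]$, let $\vartheta_s=(1-e^{-\gamma(t-s)})/\gamma$ and $\tilde Z_s=Z_s+\vartheta_sP_s\in\T^m$. Then $\tilde Z_t=Z_t$ and
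\[
d\tilde Z_s=\vartheta_s\bigl((b_s-\theta)ds+\sqrt{2\gamma}\,dW_s^{(m)}\bigr).
\]
As $\tilde Z_s$ is a function of $(Z_s,P_s)$, its density $\nu_s$ solves
\[
\partial_s\nu_s=\gamma\vartheta_s^2\Delta\nu_s-\vartheta_s\,{\rm div}\bigl(\nu_s\,\E[w_s|\tilde Z_s=\cdot\,]\bigr).
\]
Let $\tilde H$ and $\tilde I$ be the entropy and the Fisher information of $\nu_s$ relative to $dz$. The log-Sobolev inequality on $\T^m$ is $\tilde H\le\tilde I/2$, see~\cite{BGL}. Therefore
\[
\tilde H'\le-\gamma\vartheta_s^2\tilde I+\vartheta_s\|w_s\|\sqrt{\tilde I}\le-(2-\eta)\gamma\vartheta_s^2\tilde H+\frac{\|w_s\|^2}{2\eta\gamma}.
\]
Since $\lambda_0\le\min(1/\gamma,\gamma/2)$, one has
\[
\int_s^t\gamma\vartheta_u^2du\ge\lambda_0\int_0^{t-s}(1-e^{-\gamma u})^2du\ge\lambda_0(t-s)-\frac34 .
\]
Finally $\tilde H(t_0)\le H(t_0)$, because $z+\vartheta_{t_0}p$ is uniform under $\pi_\star$. The Gronwall lemma and $e^{3/2}\le5$ conclude the proof.
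\end{proof}

\subsection{Proof of the convergence results}

\begin{proof}[Proof of Proposition~\ref{propo:stability}]
By~\eqref{eq:dH} and~\eqref{eq:bias},
\[
H'\le-\frac\gamma2I_v+\frac1\gamma\bigl(\|b-\hat b\|^2+2\sigma^2H\bigr).
\]
Since $\sigma^2t_0/\gamma\le1$, it follows that $H(t)+\int_0^tI_v\le CD^2$ for $t\le\min(t_0,T)$. Since $2\lambda t_0\le1$, this settles the case $T\le t_0$.

Let $T>t_0$. For a nonnegative function $\phi$ of time, write $[\phi]=(\int_{t_0}^Te^{2\lambda t}\phi(t)dt)^{1/2}$. Set $N=[I_v]$ and $N_w=[\|w\|^2]$. Let $\sigma'=\sigma$ in the case~\eqref{eq:ABF}, and $\sigma'=0$ in the case~\eqref{eq:ABFps}.

Apply Young's convolution inequality in Lemma~\ref{lem:micro}. Since $\gamma_1-\lambda\ge\gamma_1/2$ and $\gamma_1+4\sqrt L=\Gamma$, this gives the first inequality below. The other two follow from~\eqref{eq:bias} and~\eqref{eq:w}:
\begin{equation}\label{eq:gain1}
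[I_y]\le\Gamma N+CD,\qquad[\|b\|^2]\le\frac M\rho\Gamma N+CD,\qquad N_w\le\sigma'N+D.
\end{equation}
Since $(2-\eta)\lambda_0-2\lambda=\eta\lambda_0$, Lemma~\ref{lem:macro} gives
\begin{equation}\label{eq:gain2}
2\lambda[H_Z]^2\le\frac{5N_w^2}{\eta^2\gamma}+CD^2.
\end{equation}
Multiply the second inequality of~\eqref{eq:dH} by $e^{2\lambda t}$, integrate, and use~\eqref{eq:LSI}:
\[
(\gamma-\lambda)[I_g]^2\le2\lambda[H_Z]^2+N_w[I_g]+CD^2.
\]
With $\lambda\le\gamma/2$, $N_w[I_g]\le\gamma[I_g]^2/4+N_w^2/\gamma$ and~\eqref{eq:gain2}, this yields
\begin{equation}\label{eq:gain3}
[I_g]\le\frac{5N_w}{\eta\gamma}+CD.
\end{equation}
Treat the first inequality of~\eqref{eq:dH} in the same way, and insert~\eqref{eq:gain1}--\eqref{eq:gain3}:
\begin{align*}
e^{2\lambda T}H(T)+\gamma N^2&\le2\lambda[H_Z]^2+\lambda N^2+\frac\lambda\rho[I_y]^2+[\|b\|^2]\,[I_g]+CD^2\\
&\le\Bigl(\lambda\Bigl(1+\frac{\Gamma^2}\rho\Bigr)+\frac{5\sigma'}{\eta^2\gamma}\Bigl(\sigma'+\frac M\rho\Gamma\Bigr)\Bigr)N^2+CD(N+D).
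\end{align*}
The definition of $\lambda_0$ gives $\lambda(1+\Gamma^2/\rho)\le(1-\eta)\gamma$. The other coefficient of $N^2$ is at most $\eta\gamma/2$, either by~\eqref{eq:threshold} or because $\sigma'=0$. Thus
\[
e^{2\lambda T}H(T)\le-\frac{\eta\gamma}2N^2+CD(N+D)\le CD^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:cv} and~\ref{theo:ps}]
The entropy bound is Proposition~\ref{propo:stability} with $b=\hat b$. Let $\varrho$ be the density of the conditioning variable at time $t$, relative to its law under $\pi_\star$. One has $1\le2\varrho+2(1-\sqrt\varrho)^2$ and $\int(1-\sqrt\varrho)^2d\pi_\star\le H(f_t|\pi_\star)$. By~\eqref{eq:pinsker}, $|b_t|\le2\sigma$ and $\int|b_t|^2\varrho\,d\pi_\star\le2\sigma^2H(f_t|\pi_\star)$. The second bound of~\eqref{eq:cv} follows.
\end{proof}

\section{The linearized dynamics}\label{sec:linear}

In this section and the next one, $V$ is given by~\eqref{eq:example} and the bias by~\eqref{eq:ABF}. Thus $\theta=an\sin(nz-y)$.

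\subsection{The dispersion relation}

Let $\cH=L^2(\pi_\star)$, complexified when needed, and $S_t=e^{t\cL^*}$. We use the classical hypocoercive and hypoelliptic estimates~\cite{Herau,Villani,DMS}:
\begin{equation}\label{eq:hypo}
\begin{aligned}
\|S_t\varphi\|&\le Ce^{-\nu t}\|\varphi\|&&\text{for }t\ge0,\text{ if }\textstyle\int\varphi\,d\pi_\star=0,\\
t^{1/2}\|\nabla_vS_t\varphi\|+t^{3/2}\|\nabla_xS_t\varphi\|&\le C\|\varphi\|&&\text{for }t\in(0,1].
\end{aligned}
\end{equation}
They hold for any smooth potential on a torus, with $C,\nu>0$ depending only on $d$, $\gamma$ and a bound on the $\mathcal C^2$ norm of the potential. By reversing the velocities they also hold for $S_t^*$. The embedding $H^1(\pi_\star)\subset\cH$ is compact. Hence $S_t$ and $T_t=S_t\partial_p^*$ are compact operators on $\cH$, which depend continuously on $t>0$ in norm. The range of $T_t$ consists of functions with zero mean, and $\|T_t\|\le C(1+t^{-1/2})e^{-\nu t}$.

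If $h_0\in\cH$, the relative density of the dynamics driven by $b$ is the unique locally bounded $\cH$-valued solution of
\begin{equation}\label{eq:duhamel}
h_t=S_th_0+\int_0^tT_{t-s}(b_sh_s)ds.
\end{equation}
Indeed, this is true for regular data, and both objects pass to the limit as in Lemma~\ref{lem:approx}.

Let $\sE\varphi=\E_{\pi_\star}[\varphi|z]$ and $\Lambda\varphi=\sE(\theta\varphi)$, so that $\Lambda1=0$. The ABF rule is $b_t=\Lambda h_t/\sE h_t$, and the linearization of~\eqref{eq:duhamel} at $h=1$ is
\begin{equation}\label{eq:linearized}
\varphi_t=S_t\varphi_0+\int_0^tT_{t-s}\Lambda\varphi_sds.
\end{equation}

The translations $\cU_s\varphi(y,z,v)=\varphi(y+ns,z+s,v)$ are unitary and commute with $S_t$, $T_t$, $\sE$ and $\Lambda$. The space $\cH$ is the orthogonal sum of the subspaces $\cH_k$, $k\in\Z$, on which $\cU_s=e^{iks}$. Let $e_k=e^{ikz}\in\cH_k$. Since $T_te_k=S_t(pe_k)$, one has $\Lambda T_te_k=r_k(t)e_k$, where
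\begin{equation}\label{eq:rk}
r_k(t)=\E\bigl[\theta(X_t)\,P_0\,e^{-ik(Z_t-Z_0)}\bigr]
\end{equation}
is computed for the stationary dynamics with $b=0$. Define
\[
R_k(\lambda)=\int_0^\infty e^{-\lambda t}r_k(t)dt.
\]
Fix $n,\gamma,k$, and let $a$ vary in a bounded subset of $[0,\infty)$. Applying~\eqref{eq:hypo} to $pe_k$ and $\cL^*(pe_k)$ gives $|r_k(t)|+|r_k'(t)|\le Cae^{-\nu t}$. So $R_k$ is holomorphic for $\re\lambda>-\nu$, and
\begin{equation}\label{eq:Rbound}
|R_k(\lambda)|\le\frac{Ca}{1+|\lambda|},\qquad\re\lambda\ge0.
\end{equation}

Suppose that $R_k(\lambda)=1$ with $\re\lambda>0$. Then $\varphi=\int_0^\infty e^{-\lambda t}T_te_kdt$ satisfies $\Lambda\varphi=e_k$, and $e^{\lambda t}\varphi$ is a growing solution of~\eqref{eq:linearized} with zero mean. The main result of this section is that this happens.

\begin{propo}\label{propo:root}
There exist $a_0$ and $(\eta_a)_{a\ge a_0}$ such that, for $a\ge a_0$, $n\ge1/\eta_a$ and $0<\gamma\le\eta_an$, one has $R_k(\lambda)=1$ for some integer $k\ge1$ and some $\lambda$ with $\re\lambda>0$.
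\end{propo}

\subsection{An unstable mode}

Let $\delta=1/a\le1$ and $g_\delta(\sx)=\delta^{-1/2}\sin(\sqrt\delta\,\sx)$. Consider the pendulum $\dot\sx=p$, $\dot p=-g_\delta(\sx)$ on $\R^2$. Its initial condition has a density proportional to
\begin{equation}\label{eq:pendlaw}
\exp\bigl(-p^2/2-\delta^{-1}(1-\cos\sqrt\delta\,\sx)\bigr)\mathbf 1_{\sqrt\delta|\sx|\le\pi}.
\end{equation}
For a fixed $\kappa>0$, set
\[
r^\delta(\tau)=\E\bigl[g_\delta(\sx_\tau)\,p_0\,e^{-i\sqrt\kappa(\sx_\tau-\sx_0)}\bigr],\qquad R^\delta(\lambda)=\int_0^\infty e^{-\lambda\tau}r^\delta(\tau)d\tau\quad(\re\lambda>0).
\]
Introduce the even, $2\pi$-periodic functions
\[
\ell(\tau)=1-\cos\tau,\qquad u_0=\ell e^{-\kappa\ell},\qquad u_1=(2\ell-\kappa\ell^2)e^{-\kappa\ell}.
\]

\begin{lemma}\label{lem:expansion}
Uniformly in $\tau\ge0$ and $\delta\in(0,1]$,
\[
r^\delta(\tau)=u_0'(\tau)-\frac{\delta\tau}8u_1''(\tau)+O(\delta+\delta^2\tau^2).
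\]
\end{lemma}

\begin{proof}
Let $E=(\sx_0^2+p_0^2)/2$. In pathwise estimates, the constant in $O(\cdot)$ may grow polynomially with $E$. The normalized density~\eqref{eq:pendlaw} differs from the standard Gaussian density by at most $C\delta e^{-cE}$, for some $c>0$. In particular the event $\{E>1/\delta\}$ contributes $O(\delta)$ to $r^\delta$. Outside this event, conservation of energy gives $\sqrt\delta|\sx_\tau|\le\pi/2$ and $\sx_\tau^2+p_\tau^2\le CE$ for all $\tau$.

Let $\zeta_\tau=(p_\tau+i\sx_\tau)e^{-i\tau}$, and let $\sx_\tau^0=\im(\zeta_0e^{i\tau})=\sx_0\cos\tau+p_0\sin\tau$ be the harmonic motion. One has
\[
\dot\zeta_\tau=(\sx_\tau-g_\delta(\sx_\tau))e^{-i\tau}=\frac\delta6\sx_\tau^3e^{-i\tau}+O(\delta^2).
\]
Therefore $\sx_\tau-\sx_\tau^0=O(\delta\tau)$, and $\dot\zeta_\tau=\frac\delta6(\sx_\tau^0)^3e^{-i\tau}+O(\delta^2+\delta^2\tau)$. The trigonometric polynomial $(\sx_\tau^0)^3e^{-i\tau}$ has mean $-\frac{3i}8|\zeta_0|^2\zeta_0$, and $|\zeta_0|^2=2E$. Integrating, we get $\zeta_\tau=(1-i\delta\tau E/8)\zeta_0+O(\delta+\delta^2\tau^2)$, and thus
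\[
\sx_\tau=\sx_\tau^0-\frac{\delta\tau E}8\dot\sx_\tau^0+O(\delta+\delta^2\tau^2).
\]
Set $G_\tau=\sx_\tau^0\,p_0\,e^{-i\sqrt\kappa(\sx_\tau^0-\sx_0)}$. Use $g_\delta(\sx_\tau)=\sx_\tau+O(\delta)$ and Taylor's formula, and then replace the initial law by the Gaussian one. This gives
\[
r^\delta(\tau)=\E_1[G_\tau]-\frac{\delta\tau}8\frac d{d\tau}\E_1[EG_\tau]+O(\delta+\delta^2\tau^2),
\]
where, under $\E_s$, the variables $\sx_0,p_0$ are independent centered Gaussians of variance $s$.

Under $\E_s$, the increment $\sx_\tau^0-\sx_0$ has variance $2s\ell$. Its covariances with $\sx_\tau^0$ and $p_0$ are $s\ell$ and $s\sin\tau$. Gaussian integration by parts yields
\[
\E_s[G_\tau]=(s\sin\tau-\kappa s^2\ell\sin\tau)e^{-\kappa s\ell}=\frac d{d\tau}\bigl(s\ell e^{-\kappa s\ell}\bigr).
\]
So $\E_1[G_\tau]=u_0'$. The Gaussian density is $(2\pi s)^{-1}e^{-E/s}$, and hence $\E_1[EG_\tau]=(1+\partial_s)\E_s[G_\tau]|_{s=1}=u_1'$.
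\end{proof}

\begin{lemma}\label{lem:pendulum}
There exists $\kappa>1$ such that, for all small $\delta$, the function $1-R^\delta$ has an isolated zero in $\{\re\lambda>0\}$.
\end{lemma}

\begin{proof}
Let $\phi(\kappa)=\frac1{2\pi}\int_0^{2\pi}e^{-\kappa\ell}\cos\tau\,d\tau=e^{-\kappa}I_1(\kappa)$, where $I_1$ is the modified Bessel function. The function $\phi$ is positive on $(0,\infty)$ and tends to $0$ at infinity. The power series of $I_1$ shows that $\kappa I_1'>I_1$, so $\phi'>0$ on $(0,1]$. We choose for $\kappa$ a maximizer of $\phi$, and then $\kappa>1$. Bessel's equation reads
\[
\phi''+(2+\kappa^{-1})\phi'+(\kappa^{-1}-\kappa^{-2})\phi=0.
\]
The first Fourier coefficients of $u_0$ and $u_1$ are therefore
\[
\hat u_0(1)=-\phi'(\kappa)=0,\qquad\hat u_1(1)=-2\phi'(\kappa)-\kappa\phi''(\kappa)=\frac{\kappa-1}\kappa\phi(\kappa)>0.
\]

Take $\lambda=i+\sqrt\delta s$, with $s$ in a compact subset of $\{\re s>0\}$. By Lemma~\ref{lem:expansion},
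\[
R^\delta(\lambda)=\sum_{j\ne1}\frac{ij\,\hat u_0(j)}{\lambda-ij}+\frac\delta8\sum_{j\in\Z}\frac{j^2\hat u_1(j)}{(\lambda-ij)^2}+O(\sqrt\delta).
\]
The Fourier coefficients decay rapidly. Hence, locally uniformly in $s$,
\begin{equation}\label{eq:limit}
1-R^\delta(i+\sqrt\delta s)\underset{\delta\to0}\longrightarrow1-\bar u-\frac{\hat u_1(1)}{8s^2},\qquad\bar u=-\sum_{j\ge2}\frac{2j^2}{j^2-1}\hat u_0(j).
\end{equation}
It remains to check that $\bar u<1$. Since $u_0(0)=0$, one has $\hat u_0(0)=-2\sum_{j\ge2}\hat u_0(j)$. On $[0,2\pi]$, one has $(\pi-\tau)\sin\tau=1+\frac12\cos\tau-\sum_{j\ge2}\frac{2\cos j\tau}{j^2-1}$. Thus
\[
\bar u=\hat u_0(0)-\sum_{j\ge2}\frac{2\hat u_0(j)}{j^2-1}=\frac1{2\pi}\int_0^{2\pi}u_0(\tau)(\pi-\tau)\sin\tau\,d\tau.
\]
The weight $(\pi-\tau)\sin\tau$ is nonnegative with mean one, so $\bar u\le\max u_0\le1/(e\kappa)<1$. The limit in~\eqref{eq:limit} is therefore a non-constant function which vanishes at a positive real $s$. Hurwitz's theorem concludes the proof.
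\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo:root}]
Fix $a=1/\delta$ so large that Lemma~\ref{lem:pendulum} applies. For the stationary dynamics in~\eqref{eq:rk}, use the time $\tau=n\sqrt a\,t$ and the variable $\sx=\sqrt a(nZ-Y)$, lifted to $\R$. With $\gamma'=\gamma/(n\sqrt a)$,
\[
\begin{cases}
d\sx=(P-Q/n)d\tau,\\
dP=-g_\delta(\sx)d\tau-\gamma'Pd\tau+\sqrt{2\gamma'}\,d\tilde W^1,\\
dQ=n^{-1}g_\delta(\sx)d\tau-\gamma'Qd\tau+\sqrt{2\gamma'}\,d\tilde W^2.
\end{cases}
\]
The initial law is the product of~\eqref{eq:pendlaw} and $\cN$, and does not depend on $n$ or $\gamma$. For $k=\lceil n\sqrt{a\kappa}\,\rceil$,
\[
R_k(n\sqrt a\,\lambda)=\int_0^\infty e^{-\lambda\tau}\,\E\Bigl[g_\delta(\sx_\tau)P_0\exp\Bigl(-\frac{ik}{n\sqrt a}\int_0^\tau P_sds\Bigr)\Bigr]d\tau.
\]
As $(1/n,\gamma/n)\to0$, the process $(\sx,P)$ converges to the pendulum on bounded time intervals, by the Gronwall lemma. The random variable in the expectation is bounded by $\sqrt a|P_0|$. By dominated convergence, $R_k(n\sqrt a\,\cdot)\to R^\delta$ locally uniformly on $\{\re\lambda>0\}$. Apply Hurwitz's theorem again.
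\end{proof}

\begin{rem}\label{rem:kernel}
Suppose that the mean-field bias is regularized with a convolution kernel and projected on gradients, as in~\cite{BBM}. For $k\ne0$ the dispersion relation becomes $\hat K_\epsilon(k)R_k(\lambda)=1$, where $\hat K_\epsilon(k)\to1$ as $\epsilon\to0$. By Hurwitz's theorem, the growing mode persists for all small $\epsilon$.
\end{rem}

\subsection{Absence of neutral modes}

\begin{lemma}\label{lem:neutral}
One always has $R_0(0)<1$. Moreover, for each $\gamma>0$, there is a countable set of values of $a$ outside which $R_k(i\omega)\ne1$ for all $n\ge1$, $k\ge1$ and $\omega\in\R$.
\end{lemma}

\begin{proof}
Let $\varphi=\int_0^\infty S_tp\,dt$, so that $\cL^*\varphi=-p$. Since $\cL p=-\theta-\gamma p$,
\[
R_0(0)=\langle\theta,\varphi\rangle=1-\gamma\langle p,\varphi\rangle=1-\gamma^2\|\nabla_v\varphi\|^2.
\]
If $\nabla_v\varphi=0$, then $\cL^*\varphi=-p$ gives $\partial_z\varphi=1$, which is impossible on the torus. This proves the first claim.

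Fix $\gamma$, $n$ and $k\ge1$, and write $V=aV_1$. We first extend $R_k$ to a meromorphic function of $(\lambda,a)\in\C^2$. Let $\pi_0$ and $\cL_0^*$ correspond to $a=0$. Using densities relative to $\pi_0$, one has
\[
R_k(\lambda)=\frac{\int a\,\partial_zV_1\,e_{-k}\,\psi\,d\pi_0}{\int e^{-aV_1}dx},\qquad(\lambda-\cL_0^*+a\nabla V_1\cdot\nabla_v^*)\psi=pe_ke^{-aV_1},
\]
where $\psi$ belongs to the $k$-th mode of $L^2(\pi_0)$. With $\mathcal J=(1-\cL_0^*)^{-1}$, the last equation is
\[
\bigl(1+(\lambda-1)\mathcal J+a\mathcal J\nabla_v^*\cdot\nabla V_1\bigr)\psi=\mathcal J(pe_ke^{-aV_1}).
\]
The operators $\mathcal J$ and $\mathcal J\nabla_v^*$ are compact, by~\eqref{eq:hypo}. For $a\ge0$ and $\re\lambda\ge0$, the operator on the left is injective, hence invertible: an element of its kernel would give an eigenfunction of $\cL^*$ with zero mean and eigenvalue $\lambda$, which~\eqref{eq:hypo} excludes. By the analytic Fredholm theorem, $R_k$ is meromorphic on $\C^2$, and holomorphic near all such points.

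Let $\mathcal Z\subset\C^2$ be the support of the zero divisor of $1-R_k$, and let $\mathcal Z'$ be its image under the involution $(\lambda,a)\mapsto(-\bar\lambda,\bar a)$. These are closed analytic curves. Any solution of $R_k(i\omega)=1$ with $a>0$ lies in $\mathcal Z\cap\mathcal Z'$. Let $\mathcal Y$ be the union of the irreducible components common to $\mathcal Z$ and $\mathcal Z'$. It is closed and invariant under the involution, and $(\mathcal Z\cap\mathcal Z')\setminus\mathcal Y$ is countable. It therefore suffices to show that
\[
\mathcal O=\{a>0:(\lambda,a)\in\mathcal Y\text{ for some }\lambda\in\C\}
\]
is empty. By symmetry, one may require $\re\lambda\ge0$ in this definition. Then~\eqref{eq:Rbound} shows that $\mathcal O$ is closed in $(0,\infty)$ and contains no small $a$. It also shows that $\mathcal Y$ contains no line $\C\times\{a\}$ with $a>0$. Applying Hurwitz's theorem to a local equation of $\mathcal Y$, we see that $\mathcal O$ is open. Hence $\mathcal O=\emptyset$. Taking the union of the exceptional sets over $n$ and $k$ concludes the proof.
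\end{proof}

\section{Proof of Theorem~\ref{theo:failure}}\label{sec:failure}

Throughout this section, $(a,n,\gamma)$ is as in Proposition~\ref{propo:root}.

\subsection{Nonlinear instability}

\begin{proof}[Proof of Theorem~\ref{theo:failure}(i)]
Write $h_t=1+\varphi_t$, and let $\Phi:\varphi_0\mapsto\varphi_1$ be the time-one map of the ABF dynamics. It is defined for $\varphi_0\ge-1$ in the space $\cH^\circ$ of real functions of $\cH$ with zero mean. Let $\mathcal S$ be the time-one map of~\eqref{eq:linearized} on $\cH^\circ$. It is compact, and it has an eigenvalue of modulus larger than $1$.

We first show that $\Phi(\varphi_0)=\mathcal S\varphi_0+o(\|\varphi_0\|)$. The ABF rule gives
\[
b=\Lambda\varphi-b\,\sE\varphi,\qquad bh=\Lambda\varphi+\mathcal R,\qquad\mathcal R=b(\varphi-\sE\varphi).
\]
Since $|b|\le\|\theta\|_\infty$, we get $\|b\|+\|\mathcal R\|\le C\|\varphi\|$ and $\|\mathcal R\|_{L^1(\pi_\star)}\le C\|\varphi\|^2$. By~\eqref{eq:duhamel}, $\|\varphi_t\|\le C\|\varphi_0\|$ on $[0,1]$. As $\|\varphi_0\|\to0$, the function $\mathcal R_s/\|\varphi_0\|$ is thus bounded in $\cH$ and tends weakly to $0$. Since $T_{t-s}$ is compact, $\|\varphi_0\|^{-1}\int_0^tT_{t-s}\mathcal R_sds$ tends to $0$ in $\cH$, for each $t\le1$ and boundedly. The claim follows from the singular Gronwall lemma.

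By compactness of $\mathcal S$, there are $1<r_1<r_2$, an invariant splitting $\cH^\circ=\cH^u\oplus\cH^s$ with $0<\dim\cH^u<\infty$, and an equivalent norm $|\cdot|$, such that $|\mathcal S\varphi|\ge r_2|\varphi|$ on $\cH^u$ and $|\mathcal S\varphi|\le r_1|\varphi|$ on $\cH^s$. Since $\cH^u$ has finite dimension, we can choose $\varepsilon>0$ so small that $\|\varphi\|_{L^1(\pi_\star)}\ge c_0|\varphi|$ on the cone $\{|\varphi^s|\le\varepsilon|\varphi^u|\}$, with $c_0>0$.

By the first step, there is $r_0>0$ with the following property. If $\varphi\ge-1$ is in the cone and $|\varphi|\le r_0$, then $\Phi(\varphi)$ is in the cone and $|\Phi(\varphi)^u|\ge r_1|\varphi^u|$. Every nonzero orbit starting in the cone therefore reaches a point with $L^1$ norm at least $c_0r_0$. The cone has nonempty interior, so it contains a bounded $\varphi\ne0$. Take $h_0^j=1+\varphi/j$ for large $j$.
\end{proof}

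\subsection{Stationary and travelling solutions}

\begin{lemma}\label{lem:stationary}
The only stationary solution with finite entropy is $\pi_\star$.
\end{lemma}

\begin{proof}
Let $f=h\pi_\star$ be such a solution, with bias $b(z)$. Stationarity gives $\E[\phi'(Z)P]=0$ for all smooth $\phi$, and $\gamma\E[P]=\E[b-\theta]=0$. Since $m=1$, it follows that $\E[P|Z]=0$, and so $\E[b(Z)P]=0$.

Apply Lemma~\ref{lem:approx} with $b^j=\beta_j(z)\chi(p/j)$, where $\beta_j$ is a mollification of $b$ and $\chi$ is a smooth cutoff. One has
\[
H(f_1^j|\pi_\star)+\gamma\int_0^1I_v^j(t)dt=H(f_0^j|\pi_\star)+\int_0^1\!\!\int(pb^j-\partial_pb^j)df_t^j\,dt.
\]
The second moments of $f_t^j$ are uniformly bounded, so the last term tends to $\E[b(Z)P]=0$. By lower semicontinuity of the entropy and of the Fisher information, $h$ does not depend on $v$. Equation~\eqref{eq:FP} becomes $v\cdot\nabla_xh=pbh$. Hence $\partial_yh=0$, then $b=\Lambda h/\sE h=0$, and finally $h=1$.
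\end{proof}

We now describe the response of the system to a prescribed force $B(z-ct)$. Let $\Sb=\R\cup\{\infty\}$, viewed as a circle. Set
\[
G_c=\int_0^\infty\cU_{ct}T_tdt\quad(c\in\R),\qquad G_\infty=\Pi_0G_0,
\]
where $\Pi_0$ is the projection on $\cH_0$. These operators are compact, and $c\mapsto G_c$ is norm-continuous on $\Sb$. Indeed, the restriction of $G_c$ to $\cH_k$ is $\int_0^\infty e^{ikct}T_tdt$. It is continuous in $c$, and for $k\ne0$ it tends to $0$ as $|c|\to\infty$, by the Riemann--Lebesgue lemma. Its norm is at most $\int_0^\infty\|T_t|_{\cH_k}\|dt$, which tends to $0$ as $|k|\to\infty$ by compactness of $T_t$.

\begin{lemma}\label{lem:response}
For real $B\in L^\infty(\T)$ and $c\in\Sb$, the equation $h=1+G_c(Bh)$ has a unique solution $h[B,c]\in\cH$, and it is an almost everywhere positive probability density. If $c\in\R$, then $\cU_{-ct}h[B,c]$ solves~\eqref{eq:duhamel} with $b_t=B(\cdot-ct)$. If $c=\infty$, then $h[B,\infty]=h[\int Bdz,0]\in\cH_0$. Finally, if $B_j\to B$ weakly-$*$ in $L^\infty$ and $c_j\to c$, then $h[B_j,c_j]\to h[B,c]$ in $\cH$.
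\end{lemma}

\begin{proof}
Let $c\in\R$ and $h\in\cH$. The function $\cU_{-ct}h$ solves~\eqref{eq:duhamel} with $b_t=B(\cdot-ct)$ if and only if $h=\cU_{ct}S_th+\int_0^t\cU_{cs}T_s(Bh)ds$ for all $t$. By~\eqref{eq:hypo} and the semigroup property, this is equivalent to
\begin{equation}\label{eq:comoving}
h=\int h\,d\pi_\star+G_c(Bh).
\end{equation}
In that case, the signed measure $h\pi_\star$ is invariant under the Markov kernel which runs the driven dynamics for a unit time and then translates back. By Girsanov's theorem, all transition laws of this kernel are equivalent to the Lebesgue measure. The positive and negative parts of an invariant signed measure are invariant, so each of them is either zero or equivalent to the Lebesgue measure. A real solution of~\eqref{eq:comoving} is therefore positive, negative or zero almost everywhere. In particular $h=G_c(Bh)$ implies $h=0$, and the Fredholm alternative gives existence and uniqueness. If $c=\infty$, a solution of the homogeneous or inhomogeneous equation belongs to $\cH_0$. Then $G_\infty(Bh)=G_0(h\int Bdz)$, and we are back to the previous case.

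Let $h_j=h[B_j,c_j]$. If $\|h_j\|\to\infty$ along a subsequence, compactness of $G_c$ shows that $h_j/\|h_j\|$ has a strong limit point $h$. It satisfies $\|h\|=1$ and $h=G_c(Bh)$, which is impossible. So $(h_j)$ is bounded, hence relatively compact, and all its limit points solve $h=1+G_c(Bh)$.
\end{proof}

For a real function $B\in L^2(\T)$, let $B^\flat$ be its truncation at the levels $\pm\|\theta\|_\infty$. Define
\[
\cF(B,c)=\frac{\Lambda h[B^\flat,c]}{\sE h[B^\flat,c]}.
\]
One has $|\cF|\le\|\theta\|_\infty$. A fixed point $B=\cF(B,c)$ with $c\in\R$ therefore satisfies $B=B^\flat$, and gives a solution of the ABF dynamics with bias $B(z-ct)$. This solution has finite entropy, since its relative density is in $\cH$. If $c=0$, or $c=\infty$, or $B$ is constant, a fixed point gives a stationary solution, and then $B=0$ by Lemma~\ref{lem:stationary}. To prove Theorem~\ref{theo:failure}(ii), it is thus enough to find a fixed point $B\ne0$, for some $c\in\Sb$.

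\begin{lemma}\label{lem:F}
The map $\cF:L^2(\T)\times\Sb\to L^2(\T)$ is continuous, has relatively compact range, and commutes with translations. Uniformly in $c$, one has $\cF(B,c)=\Lambda G_cB+o(\|B\|)$ as $\|B\|\to0$.
\end{lemma}

\begin{proof}
If $h_j\to h$ in $\cH$ and all these functions are positive, then $\Lambda h_j/\sE h_j\to\Lambda h/\sE h$ boundedly and in measure, hence in $L^2$. The first claims thus follow from Lemma~\ref{lem:response} and weak-$*$ compactness.

Let $\varepsilon_j=\|B_j\|\to0$, $c_j\to c$ and $\varphi_j=h[B_j^\flat,c_j]-1$. Then
\[
\varphi_j=G_{c_j}B_j+G_{c_j}(B_j^\flat-B_j)+G_{c_j}(B_j^\flat\varphi_j).
\]
The functions $(B_j^\flat-B_j)/\varepsilon_j$ are bounded in $L^2$ and supported on sets of vanishing measure. They tend weakly to $0$, so the second term is $o(\varepsilon_j)$. Multiplication by $B_j^\flat$ tends strongly to $0$ and $G_c^*$ is compact, so the third term is $o(\|\varphi_j\|)$. Hence $\varphi_j=G_{c_j}B_j+o(\varepsilon_j)$, and $(\varphi_j/\varepsilon_j)$ is relatively compact. Finally,
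\[
\cF(B_j,c_j)-\Lambda\varphi_j=-\cF(B_j,c_j)\,\sE\varphi_j=o(\varepsilon_j),
\]
because $\cF(B_j,c_j)\to0$ boundedly and in measure.
\end{proof}

\subsection{A topological obstruction}

Let $N\ge1$. Write points of $\R\times\C^N$ as $B=(B_0,\tilde B)$, with $\tilde B=(B_1,\ldots,B_N)$, and let $\Sigma$ be the unit sphere. The group $\T$ acts by $B_k\mapsto e^{iks}B_k$.

\begin{lemma}\label{lem:topo}
Let $w_1,\ldots,w_N$ be nonnegative integers, not all zero. There is no continuous map $\Psi:\Sigma\times\T\times[0,1]\to(\R\times\C^N)\setminus\{0\}$, equivariant in its first variable, such that
\[
\Psi(B,\vartheta,0)=(B_0,e^{iw_1\vartheta}B_1,\ldots,e^{iw_N\vartheta}B_N),\qquad\Psi(B,\vartheta,1)=B.
\]
\end{lemma}

\begin{proof}
Suppose that $\Psi=(\Psi_0,\tilde\Psi)$ exists. After approximation and averaging over the group, we may assume that it is smooth, and independent of its last variable near $0$ and near $1$. Choose a regular value $\varepsilon$ of $\Psi_0$ with $|\varepsilon|<\min|\Psi|$. Then $\mathcal M=\{\Psi_0=\varepsilon\}$ is a compact, oriented, invariant manifold with boundary, of dimension $2N+1$. On $\mathcal M$ one has $\tilde\Psi\ne0$. By equivariance, $\tilde B=0$ would imply $\tilde\Psi=0$. So $\tilde B\ne0$ on $\mathcal M$, and the generator $\xi$ of the action does not vanish there.

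On $\C^N\setminus\{0\}$, consider the invariant form $\alpha=|\tilde B|^{-2}\sum_kk^{-1}\im(\bar B_kdB_k)$. It satisfies $\iota_\xi\alpha=1$ and $\iota_\xi d\alpha=0$, so the form of top degree $(d\alpha)^N$ vanishes. Let $\alpha_0$ and $\alpha_1$ be the pullbacks of $\alpha$ to $\mathcal M$ by $\tilde B$ and by $\tilde\Psi$. They have the same three properties. Set
\[
\Omega=\alpha_0\wedge\alpha_1\wedge\sum_{l=0}^{N-1}(d\alpha_0)^l\wedge(d\alpha_1)^{N-1-l}.
\]
Then $\iota_\xi d\Omega=(d\alpha_0)^N-(d\alpha_1)^N=0$. As $d\Omega$ has top degree, $d\Omega=0$. By Stokes' theorem, $\int_{\partial\mathcal M}\Omega=0$.

The boundary consists of two copies of $\{|\tilde B|^2=1-\varepsilon^2\}\times\T$. At the end $1$, one has $\alpha_1=\alpha_0$ and $\Omega=0$. At the end $0$,
\[
\alpha_1=\alpha_0+\phi\,d\vartheta,\qquad\phi=\sum_k\frac{w_k|B_k|^2}{k|\tilde B|^2},\qquad\Omega=N\phi\,\alpha_0\wedge d\vartheta\wedge(d\alpha_0)^{N-1}.
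\]
On a sphere centered at the origin, $\alpha\wedge(d\alpha)^{N-1}$ is a nonzero constant multiple of the standard volume form. Since $\phi\ge0$ and $\phi\not\equiv0$, the integral of $\Omega$ over this end is not zero. This is a contradiction.
\end{proof}

\subsection{Existence of a travelling wave}

\begin{proof}[Proof of Theorem~\ref{theo:failure}(ii)]
Let $a$ be outside the countable set of Lemma~\ref{lem:neutral}. On $L^2(\T)$, the operator $1-\Lambda G_c$ is the Fourier multiplier with symbol
\[
D_0=1-R_0(0)>0,\qquad D_k(c)=1-R_k(-ikc)\quad(k\ne0),
\]
where $D_k(\infty)=1$ and $D_{-k}=\bar D_k$. The loops $D_k:\Sb\to\C$ do not vanish, and they tend uniformly to $1$ as $k\to\infty$. So $1-\Lambda G_c$ is invertible, uniformly in $c$.

For $k\ge1$, let $w_k$ be the winding number of $D_k$. By~\eqref{eq:Rbound} and the argument principle, $w_k$ is the number of zeros of $1-R_k$ in $\{\re\lambda>0\}$. Hence $w_k\ge0$ for all $k$, and $w_{k_0}>0$ for some $k_0$ by Proposition~\ref{propo:root}.

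Suppose that $B\ne\cF(B,c)$ for all $B\ne0$ and $c\in\Sb$. By Lemma~\ref{lem:F}, there is $r_->0$ such that
\[
\|\cF(B,c)-\Lambda G_cB\|\le\tfrac12\|B-\Lambda G_cB\|\qquad\text{for }\|B\|=r_-,\ c\in\Sb.
\]
Let $r_+>\max(r_-,\|\theta\|_\infty)$. Since $\cF$ is continuous with relatively compact range, $\|B-\cF(B,c)\|$ is bounded away from zero for $r_-\le\|B\|\le r_+$. Let $\mathsf P_N$ be the orthogonal projection on the real trigonometric polynomials of degree at most $N$. Then $\mathsf P_N\cF\to\cF$ uniformly. For some $N\ge k_0$, the map $\Psi_N(B,c)=B-\mathsf P_N\cF(B,c)$ therefore has no zero with $r_-\le\|B\|\le r_+$.

Identify these polynomials isometrically with $\R\times\C^N$ through their Fourier coefficients, and $\Sb$ with $\T$. The map $\Psi_N$ is equivariant. On the sphere of radius $r_-$, it is joined by a linear homotopy without zeros to $B\mapsto(D_0B_0,D_1(c)B_1,\ldots,D_N(c)B_N)$. This map can in turn be deformed into $B\mapsto(B_0,e^{iw_1\vartheta}B_1,\ldots,e^{iw_N\vartheta}B_N)$. On the sphere of radius $r_+$, $\Psi_N$ is joined to the identity by a linear homotopy without zeros. Letting the radius vary from $r_-$ to $r_+$ in between, and rescaling, we obtain a homotopy which Lemma~\ref{lem:topo} excludes. Hence $\cF(\cdot,c)$ has a nonzero fixed point for some $c$, and the proof is complete.
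\end{proof}

\section{Proof of Proposition~\ref{propo:memory}}\label{sec:memory}

We use two results of~\cite{BBM}. First, $A^\epsilon[\mu]$ is bounded in every $\mathcal C^k$ norm, uniformly in $\mu$, and is Lipschitz continuous in $\mu$ for the total variation and Wasserstein distances~\cite[Section~3.1]{BBM}. In particular the system has a unique weak solution, by Girsanov's theorem. Second, let
\[
S(t)=\int_0^t\Bigl(\varphi(X_s)-\int\varphi\,d\Pi^\epsilon[\mu_s]\Bigr)ds.
\]
The conclusion holds along every path for which $\sup_{s\le T}|\int_{e^t}^{e^{t+s}}\tau^{-1}dS(\tau)|\to0$ as $t\to\infty$, for all $T$ and all $\varphi$ in a countable dense set of smooth functions~\cite[Sections~4.2 and~5]{BBM}. This implication is deterministic. By an integration by parts, it thus suffices to prove that $S(t)/t\to0$ almost surely.

Fix $T\ge1$ and $R>0$. On $[jT,(j+1)T]$, one has $d_{\rm TV}(\mu_s,\mu_{jT})\le1/j$. By Girsanov's theorem, the conditional law of the path on this interval, given the past, is within $C_T/j$ in total variation of the law of the dynamics with the frozen bias $\nabla A^\epsilon[\mu_{jT}]$. If the initial speed is at most $R$, then~\eqref{eq:girsanov} shows that after a unit time the frozen dynamics has a density bounded by $C_R$ in $L^2$ of its equilibrium. The position marginal of that equilibrium is $\Pi^\epsilon[\mu_{jT}]$. Hence, by~\eqref{eq:hypo},
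\[
\bigl|\E[S((j+1)T)-S(jT)\,|\,(X_s,Q_s,P_s)_{s\le jT}]\bigr|\le C_R+\frac{C_T}j+2T\|\varphi\|_\infty\mathbf 1_{|(Q_{jT},P_{jT})|>R}.
\]
The forces are bounded, so the velocity stays within a constant distance of an Ornstein--Uhlenbeck process. The upper asymptotic frequency of the last event is therefore at most some $\omega(R)$, which does not depend on $T$ and tends to $0$ as $R\to\infty$. The law of large numbers for bounded martingale increments gives, almost surely,
\[
\limsup_{t\to\infty}\frac{|S(t)|}t\le\frac{C_R}T+2\|\varphi\|_\infty\omega(R).
\]
Let $T\to\infty$, and then $R\to\infty$. \qed

\end{document}
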